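# Limits of neural-network quantum states in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural-network quantum states can reproduce any efficiently contractible tensor network. We show that they cannot approximate all gapped ground states in two dimensions, provided that learning parity with noise (LPN) is hard. Our example is one translation-invariant state on a torus of linear size $n$, produced by a two-body Ising quench of constant duration. Under the exponential form of the LPN assumption, every trial state whose amplitudes cost at most $2^{cn}$ to evaluate has fidelity at most $2^{-cn}$ and energy error $\Omega(n/\log n)$. Both exponents are optimal up to constants, and the energy bound is optimal up to the logarithm. The result holds for every architecture and replaces the average-case conjecture of Gao and Duan by a standard assumption. We also obtain nearly optimal bounds for the energy density, and an encoded model that is hard in every product basis.

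## I. Introduction

Neural quantum states (NQS) [1] are now a standard tool for ground-state search and time evolution. Their appeal, reviewed by Medvidović and Robledo Moreno [2], rests on expressive power. Every efficiently contractible tensor network maps to a small neural network [3], and neural networks can also carry volume-law entanglement. Gapped chains are therefore within reach, and it is natural to ask whether gapped two-dimensional systems are too.

The strongest general obstruction known to us is due to Gao and Duan [4]. They show that a rotated cluster state has no *exact* efficient representation unless the polynomial hierarchy collapses. Their argument is stated for restricted Boltzmann machines but uses only efficient evaluation of amplitudes. To exclude *approximate* representations, they also assume an average-case hardness conjecture introduced for that state [5]. This rules out a small constant trace distance at polynomial cost in one basis.

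Later bounds are unconditional but restrict the network. They constrain the number of nonlinearities [6], the depth [7, 8], or the memory of an autoregressive model [9]. Authors in Ref. [10] relate representability to conditional correlations. These works do not exclude a general deep network of polynomial size.

Here we reduce a standard cryptographic problem to the approximation of one explicit state. The reduction is unconditional. If LPN is exponentially hard, it gives the following results.

- For a translation-invariant gapped Hamiltonian, the cost of reaching any constant fidelity is $2^{\Theta(n)}$. Below a threshold $2^{cn}$, even the best fidelity is exponentially small.
- For periodic gapped Hamiltonians, an error $\epsilon$ in the energy per spin can require cost $\exp[\Omega(1/(\epsilon\log\epsilon^{-1}))]$.
- For an $SU(2)$-symmetric model, the fidelity bound holds for every quantization axis. With interactions on $O(\log n)$ spins, it holds in every product basis.

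Several ingredients are borrowed. We use measured cluster chains as wires [11], as in translation-invariant sampling proposals [5]. Commuting circuits with angle $\pi/8$ were linked to binary codes in Ref. [12]. Park and Kastoryano [13] embed LPN in commuting circuits to prove hardness of *learning*. Gheorghiu [14] uses a row-and-column layout and a variant of LPN to prove hardness of *estimating entanglement*. In those two works the instance is built into the circuit. Our state is fixed and fully known, and the instances appear among its spin configurations. The secret is recovered with the Goldreich–Levin algorithm [15].

Section II defines the model and proves the reduction. Section III applies it to ground states (Sec. III A), time evolution (Sec. III B) and changes of basis (Sec. III C). The longer derivations are in the appendices.

## II. Neural networks and noisy parities

### A. Variational state definition

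A trial state of $N$ spins is a nonzero, unnormalized function $\psi:\{0,1\}^N\to\mathbb C$. It has **cost** at most $s$ if a Boolean circuit with at most $s$ gates, inputs included, outputs $\operatorname{Re}\psi(z)$ and $\operatorname{Im}\psi(z)$ as binary floating-point numbers. The circuit may depend arbitrarily on the target, so its weights can be perfectly trained. We do not require efficient sampling.

Up to polynomial overhead, this covers feedforward, recurrent, attention-based and determinant-based states, including those that output $\ln\psi$. Real weights are allowed if amplitudes can be evaluated at the stated cost to relative error $2^{-n}$, with $n$ the linear size of the lattice. Such rounding moves the normalized state by $O(2^{-n})$. Deep Boltzmann machines and projected entangled pair states (PEPS) must be charged for the sum over their hidden variables.

Throughout, $c>0$ and $C$ denote constants that may change between statements.

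### B. The hardness assumption

Let $n\ge3$ be odd, $m=5n$ and $\eta=\sin^2(\pi/8)\approx0.146$. Draw $A\in\mathbb F_2^{m\times n}$ and $u\in\mathbb F_2^n$ uniformly, and let $e\in\mathbb F_2^m$ have independent entries equal to $1$ with probability $\eta$. The problem $\mathrm{LPN}_n$ is to find $u$ from $A$ and

$$y=Au+e .\tag{1}$$

This is the decoding problem for a random linear code of rate $1/5$. We use two forms of the usual assumption [16].

- **Polynomial LPN.** No polynomial-size circuit family succeeds with probability $1/\mathrm{poly}(n)$ for infinitely many $n$.
- **Exponential LPN.** There is $\kappa>0$ such that, for all large $n$, no circuit of size $2^{\kappa n}$ succeeds with probability at least $2^{-\kappa n}$.

With a linear number of samples, the best known algorithms take exponential time [17]. The known subexponential algorithms need superlinearly many samples [18].

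### C. Hamiltonians

Take an $m\times n$ torus of cells $(i,j)$ with four spins per cell, so that $N=20n^2$. Each cell has a column node $\mathsf c_{ij}$, a row node $\mathsf r_{ij}$ and two link spins. One link joins $\mathsf c_{ij}$ to $\mathsf c_{i+1,j}$, and the other joins $\mathsf r_{ij}$ to $\mathsf r_{i,j+1}$. The spins thus form $n$ vertical rings and $m$ horizontal rings. Writing $v_\pm$ for the two ring neighbours of a spin $v$, define

$$K=\sum_{ij}X_{\mathsf c_{ij}}X_{\mathsf r_{ij}}+2\sum_{\text{links }\ell}X_\ell\,(X_{\ell_-}+X_{\ell_+}),\qquad U=e^{-\mathrm i\pi K/8}.\tag{2}$$

Our target is $|\Psi\rangle=U|0\cdots0\rangle$. It is the ground state of $H=\sum_vU|1\rangle\langle1|_vU^\dagger$, which reads

$$H=\sum_{\text{links }\ell}\frac{1+X_{\ell_-}Z_\ell X_{\ell_+}}2+\sum_{\text{nodes }v}\frac12\left[1+X_{v_-}X_{v_+}\frac{Z_v-Y_vX_{\bar v}}{\sqrt2}\right].\tag{3}$$

Here $\bar v$ is the other node in the cell of $v$.

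The Hamiltonian is a translation-invariant sum of commuting projectors, and it couples only nearest-neighbour cells. Its ground state is unique, with energy $0$ and gap $1$. Adjacent cells share a single $XX$ gate, so $\Psi$ is a PEPS of bond dimension $2$.

### D. The parity problem inside the wave function

Split a configuration as $z=(q,\rho)$, where $q\in\{0,1\}^n$ lists the spins in $Q=\{\mathsf c_{0j}\}_j$. Expand those $n$ spins in the $X$ basis:

$$\Psi(q,\rho)=2^{-n/2}\sum_{x\in\{\pm1\}^n}x^q\,\alpha(x,\rho),\qquad x^q=\prod_jx_j^{q_j}.\tag{4}$$

Then $p(x,\rho)=|\alpha(x,\rho)|^2$ is a probability distribution. Appendix A computes it and proves the following.

**Lemma 1.**

(a) There is a randomized polynomial-time map $(A,y,w)\mapsto\rho$, with $w\in\mathbb Z_4$, with the following property. If $(A,y)$ is a random $\mathrm{LPN}_n$ instance with secret $u$, and $w$ is the Hamming weight $|u|$ modulo $4$, then $((-1)^u,\rho)$ has distribution $p$.

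(b) The distribution $p$ satisfies

$$B:=\sum_\rho\Big(\sum_x\sqrt{p(x,\rho)}\Big)^2\le2+0.91^n\le3 .\tag{5}$$

Part (a) says that finding $x$ from $\rho$ is as hard as LPN. Part (b) says that $\rho$ nevertheless determines $x$, essentially up to a global sign. For typical $\rho$, the function $q\mapsto\Psi(q,\rho)$ therefore oscillates at a frequency that reveals the secret.

### E. From overlap to decoding

A trial state may have a very different modulus from $\Psi$, and its normalization is unknown. We therefore need to find Fourier components of an unbounded function. For $g:\{0,1\}^n\to\mathbb C$, write $\hat g(x)=2^{-n/2}\sum_qx^qg(q)$.

**Lemma 2.** Given $\tau\in(0,1]$, there is a randomized algorithm running in time $\mathrm{poly}(n/\tau)$ that accesses $g\neq0$ only by comparing real parts, or imaginary parts, of two values. Each $x$ with $|\hat g(x)|^2\ge\tau\|g\|^2$ is its output with probability at least $2^{-18}\tau^3$.

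The proof is in Appendix B. We can now state the reduction.

**Theorem 1.** Suppose that a trial state of cost $s$ has fidelity $|\langle\psi|\Psi\rangle|^2/\|\psi\|^2\ge\delta$. Then a circuit of size $(sn/\delta)^C$ solves $\mathrm{LPN}_n$ with probability at least $\delta^4/C$, where $C$ is an absolute constant.

*Proof.* We may take $\delta$ to be a power of two. Rescaling $\psi$ by a positive number does not affect comparisons, so assume $\|\psi\|=1$ in the analysis. Put $\psi_\rho(q)=\psi(q,\rho)$ and $\tau=\delta/12$. By Eq. (4),

$$\sqrt\delta\le|\langle\psi|\Psi\rangle|\le\sum_{x,\rho}|\hat\psi_\rho(x)|\sqrt{p(x,\rho)} .\tag{6}$$

Call $(x,\rho)$ *heavy* if $\psi_\rho\ne0$ and $|\hat\psi_\rho(x)|^2\ge\tau\|\psi_\rho\|^2$. By the Cauchy–Schwarz inequality, the heavy pairs contribute at most $\sqrt{p(\text{heavy})}$ to Eq. (6). The other pairs contribute at most

$$\sqrt\tau\sum_\rho\|\psi_\rho\|\sum_x\sqrt{p(x,\rho)}\le\sqrt{\tau B}\le\tfrac12\sqrt\delta .$$

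Hence $p(\text{heavy})\ge\delta/4$.

Given $(A,y)$, guess $w$ uniformly, generate $\rho$ by Lemma 1(a), and run Lemma 2 on $\psi_\rho$. The guess is correct with probability $1/4$, independently of the instance. The output is therefore $(-1)^u$ with probability at least

$$\tfrac14\cdot\tfrac\delta4\cdot2^{-18}(\delta/12)^3 .$$

Each comparison takes two evaluations of $\psi$ and $\mathrm{poly}(s)$ further gates. Fixing the random bits to their best values gives the circuit. ∎

## III. Applications

### A. Ground-state properties

Let $F(s)$ be the largest fidelity with the ground state among trial states of cost at most $s$. Let $E(s)$ be their smallest variational energy. The gap alone gives only $E\ge1-F$, but a counting argument gives more. We state it for larger sites, which are needed in Sec. III C.

**Lemma 3.** Consider $N$ sites, each made of $\log_2d$ spins, and any product basis of the spins. Let $U$ be a product of commuting two-site gates on a graph of maximum degree $3$. Let $H=\sum_vU(1-|0\rangle\langle0|_v)U^\dagger$, where $|0\rangle$ is any one-site state. Then

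$$E(s)\ge\frac{\log_2[1/F(Cs)]-1}{2\log_2(Nd^9)} .\tag{7}$$

*Proof.* Let $\Psi=U|0\cdots0\rangle$. There is an orthonormal eigenbasis of vectors $UO_SU^\dagger\Psi$ with energy $|S|$, where $O_S$ is a product of one-site unitaries on a set $S$. At most $(Nd)^j$ of these vectors have energy at most $j$.

Since the gates commute, $UO_SU^\dagger$ acts on at most $4|S|$ sites. Expand it in Pauli strings of the chosen basis. There are at most $d^{8|S|}$ coefficients and their squared moduli sum to one, so their moduli sum to at most $d^{4|S|}$.

A Pauli string flips bits and multiplies amplitudes by powers of $\mathrm i$. It therefore maps a state of cost $s$ to one of cost at most $Cs$. It follows that a trial state of cost $s$ has squared overlap at most $d^{8|S|}F(Cs)$ with each such eigenvector. Its total weight on energies at most $j$ is at most $(Nd^9)^jF(Cs)$.

If the right side of Eq. (7) is negative, there is nothing to prove. Otherwise take the largest integer $j\ge0$ for which this bound is at most $1/2$. The energy is then at least $(j+1)/2$, which gives Eq. (7). ∎

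**Theorem 2.** For the Hamiltonian in Eq. (3) and odd $n\to\infty$:

(i) Under polynomial LPN, for every polynomial $s(n)$, the fidelity $F(s)$ decays faster than any power of $n$, and $E(s)\to\infty$.

(ii) Under exponential LPN, there is $c>0$ such that

$$F(2^{cn})\le2^{-cn},\qquad E(2^{cn})\ge\frac{cn}{\log n}.\tag{8}$$

(iii) Unconditionally, cost $\mathrm{poly}(n)$ suffices for fidelity $2^{-n-1}$ and energy $n/2+1$. Cost $2^n\mathrm{poly}(n)$ suffices for infidelity $2^{-n}$.

*Proof.* The fidelity bound in (i) is immediate from Theorem 1. For (ii), apply Theorem 1 with $s=1/\delta=2^{cn}$. If $c$ is small enough, the resulting circuit has size below $2^{\kappa n}$ and success probability above $2^{-\kappa n}$, a contradiction. The energy bounds follow from Lemma 3 with $d=2$, after decreasing $c$.

For (iii), Eq. (A2) below expresses $\alpha(x,\rho)$ as a product of polynomially many explicit factors. Summing the $2^n$ terms of Eq. (4) to $\mathrm{poly}(n)$ bits gives the second claim.

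For the first claim, keep a single term of Eq. (4). This projects the spins in $Q$ onto $X$ eigenstates, an operation that commutes with $U$. The normalized result is $U(|x\rangle_Q\otimes|0\cdots0\rangle)$, which has fidelity $2^{-n}$ and energy $n/2$. Rounding its amplitudes gives the stated bounds. ∎

Under exponential LPN, the best fidelity thus stays at $2^{-\Theta(n)}$ from polynomial cost all the way to cost $2^{cn}$. The exponential cost of mapping a PEPS to a neural network by contraction [3] cannot be avoided, even approximately and even at bond dimension $2$.

For comparison, a recent preprint [19] proves that unique ground states of uniformly gapped nearest-neighbour Hamiltonians on an $L\times L$ grid have PEPS approximations of polynomial bond dimension. Contracting these takes $2^{O(L\log L)}$ operations. Our lower bound is within a logarithm of that exponent.

*Energy density.*— Variational calculations are usually judged by the energy per spin. Repeating the model gives a bound on this quantity at any system size.

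**Corollary 1.** Assume exponential LPN. For every small $\epsilon>0$ there is a periodic commuting-projector Hamiltonian in the plane with the following properties. Its range is independent of $\epsilon$, its gap is $1$, and its unique ground state has energy $0$. Every trial state with energy per spin at most $\epsilon$ has cost at least

$$\exp\left[\Omega\!\left(\frac1{\epsilon\log(1/\epsilon)}\right)\right].\tag{9}$$

This cost is already needed to evaluate the state on some single period, with all other spins suitably fixed.

*Proof.* Fold the torus flat by interleaving the two halves of each ring, which at most doubles the range. Tile the plane with decoupled copies.

The energy of one copy is a weighted average of the energies of the trial states obtained by fixing all spins outside it. Suppose that all these restrictions have cost at most $2^{cn}$. By Eq. (8), the energy per spin is then at least $c/(20n\log n)$. Choose the largest odd $n$ for which this exceeds $\epsilon$. ∎

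Equation (9) is optimal up to the logarithm among parent Hamiltonians of constant-depth planar circuits. Indeed, deleting the gates that cross the boundaries of $L\times L$ tiles costs energy $O(1/L)$ per spin. Each tile can then be contracted at cost $2^{O(L)}$, and $L=O(1/\epsilon)$ suffices.

### B. Real-time evolution

The state $\Psi$ is also the result of evolving the fully polarized state under $K$ for time $\pi/8$. Theorem 2 therefore bounds the accuracy of time-dependent variational Monte Carlo at that time. It applies equally to overlap-based projection methods [20] and to state reconstruction. The choice of integrator, regularization and sample size is irrelevant, because no accurate trial state of the given cost exists.

The bound persists for $|t-\pi/8|\le c'/n$, with $c'$ small. To see this, note that the Pauli coefficients of $e^{-\mathrm i(t-\pi/8)K}$ have moduli summing to at most $e^{45n^2|t-\pi/8|}$. As in Lemma 3, overlaps grow by at most this factor.

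Entanglement growth is not the cause of the failure. The state obeys an area law at all times, and at $t=\pi/4$ it is a product of dimers.

Hardness of sampling is not the cause either. Conservation of $\prod_vZ_v$ gives $\alpha(-x,\rho)=(-1)^{|\rho|}\alpha(x,\rho)$. When Eq. (4) is multiplied by its complex conjugate, the terms with $x'=\pm x$ sum to

$$2^{-n}\big[1+(-1)^{|q|+|\rho|}\big]\sum_xp(x,\rho).$$

This distribution is easy to sample: draw $(x,\rho)$ as in Appendix A, then draw $q$ uniformly with $|q|+|\rho|$ even. The remaining terms have total modulus at most $B-2\le0.91^n$. The Born distribution can therefore be sampled in polynomial time with exponentially small error.

### C. Basis considerations

In the $X$ basis, $\Psi$ is a simple Jastrow state. The example of Ref. [4] can likewise be made easy by one-spin rotations, and optimizing the basis is a known way to improve NQS [2, 8]. We now remove this possibility with a singlet encoding, of the kind used for decoherence-free subspaces [21].

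Group six spins into three pairs, and let $\phi_0$ be the product of the three pair singlets. For $\phi_1$, put each pair in its triplet space and take the totally antisymmetric state of the three spins $1$:

$$|\phi_1\rangle=\frac1{\sqrt6}\sum_{\pi}\operatorname{sgn}(\pi)\,|\pi(1),\pi(0),\pi(-1)\rangle .$$

The sum runs over permutations of $\{1,0,-1\}$. Both states are total singlets, and we need two facts about them.

1. *Along any common axis, their supports are disjoint.* Every pair is antiparallel in $\phi_0$, while two pairs are parallel in $\phi_1$. Rotation invariance extends this from the $z$ axis to every axis.

2. *In any product basis, their outcome distributions have total variation distance at least $1/18$.* Within a pair, $\langle Z_aZ_b\rangle$ equals $-1$ in $\phi_0$ and $1/3$ in $\phi_1$. Between pairs, it equals $0$ and $-1/3$. By rotation invariance, the correlation along axes $\mathbf n_a,\mathbf n_b$ is $\langle Z_aZ_b\rangle\,\mathbf n_a\cdot\mathbf n_b$. Any four unit vectors in $\mathbb R^3$ have a singular Gram matrix, so some two satisfy $|\mathbf n_a\cdot\mathbf n_b|\ge1/3$. The means of the corresponding $\pm1$ observable differ by at least $1/9$.

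Replace each spin of the model by a block of $6R$ spins, with $|\bar b\rangle=|\phi_b\rangle^{\otimes R}$ for $b=0,1$. Let $\bar X$ exchange $|\bar0\rangle$ and $|\bar1\rangle$ and act as the identity on their orthogonal complement. Define $\bar U$ by substituting $\bar X$ for $X$ in Eq. (2), and set

$$\bar H=\sum_v\bar U\big(1-|\bar0\rangle\langle\bar0|_v\big)\bar U^\dagger .\tag{10}$$

This is a translation-invariant, $SU(2)$-symmetric sum of commuting projectors, each acting on at most $24R$ spins. Its gap is $1$, and its unique ground state is the encoded version of $\Psi$.

For a given product basis, let $\beta_v=\sum_o|\langle o|\bar0\rangle\langle o|\bar1\rangle|$, where $o$ runs over the basis states of block $v$. Let $\bar F(s)$ be the best fidelity with the encoded state at cost $s$ in that basis.

**Lemma 4.** In every product basis,

$$\sqrt{\bar F(s)}\le\prod_v(1+\beta_v)^{1/2}\left[\sqrt{F\big((sn)^C\big)}+2^{2-n}\right].\tag{11}$$

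The proof is in Appendix C.

**Theorem 3.** Parts (i) and (ii) of Theorem 2 hold for $\bar H$, uniformly over the choice of basis, in each of the following cases:

(a) $R=1$, with an arbitrary quantization axis common to all spins;

(b) $R=\lceil648\ln N\rceil$, with an arbitrary basis chosen separately for every spin.

*Proof.* In case (a), the first fact gives $\beta_v=0$.

In case (b), we use that distributions $P_0,P_1$ at total variation distance $D$ satisfy $\sum_o\sqrt{P_0(o)P_1(o)}\le\sqrt{1-D^2}$. This overlap is multiplicative over the $R$ groups of six spins. The second fact then gives $\beta_v\le(1-18^{-2})^{R/2}\le1/N$, so $\prod_v(1+\beta_v)\le e$.

In both cases, Lemma 4 transfers the fidelity bounds. Lemma 3 gives the energy bounds, since $\log_2d=6R=O(\log n)$. ∎

## IV. Concluding remarks and outlook

If LPN is hard, a spectral gap, translation invariance, a constant-depth preparation circuit and an easily sampled Born distribution together do not guarantee an efficient neural representation. Under exponential hardness, the best network for our state saves at most a constant factor in the exponent over direct contraction.

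Some assumption is unavoidable with present techniques. If counting problems had polynomial-size circuits, Eq. (4) could be summed at polynomial cost. The LPN assumption is well studied, but we do not claim that it follows from the conjecture of Ref. [4]. Our bounds also concern constructed models, and say nothing directly about systems such as the $J_1$–$J_2$ antiferromagnet.

Two questions remain open. The period in Corollary 1 grows as $\epsilon$ decreases, and we have not obtained such a bound for one fixed translation-invariant interaction. Theorem 3(b) uses terms on logarithmically many spins, and we do not know whether a constant number suffices.

## Appendix A: Derivation of the amplitudes

In the $X$ basis,

$$\Psi(z)=2^{-N}\sum_{\sigma\in\{\pm1\}^N}\sigma^z\,e^{-\mathrm i\pi K(\sigma)/8}.$$

The sum over one link spin gives

$$\frac12\sum_{\sigma_\ell}\sigma_\ell^{z_\ell}e^{-\mathrm i\pi\sigma_\ell(\sigma_{\ell_-}+\sigma_{\ell_+})/4}=(-\mathrm i\sigma_{\ell_-})^{z_\ell}\,\mathbf 1\big[\sigma_{\ell_-}\sigma_{\ell_+}=(-1)^{z_\ell+1}\big].\tag{A1}$$

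Call the link values *admissible* if these constraints are consistent around every ring. Otherwise the amplitude vanishes.

For admissible values, one free sign remains per ring:

$$\sigma_{\mathsf c_{ij}}=\xi_{ij}x_j,\qquad\sigma_{\mathsf r_{ij}}=\zeta_{ij}\lambda_i,\qquad\xi_{0j}=\zeta_{i0}=1 .$$

The sign arrays $(\xi,\zeta)$ are in bijection with the $2^{2mn-m-n}$ admissible link values.

Put $J_{ij}=\xi_{ij}\zeta_{ij}$ and $k_i=\sum_jJ_{ij}x_j$. The coupling between rows and columns becomes $\sum_i\lambda_ik_i$. Let $b_i$ be the parity of $z$ on horizontal ring $i$. Let $a_j$ be the parity of $z$ on vertical ring $j$, omitting $q_j$. Up to a phase that depends only on $\rho$, the remaining factors in the sum are $x^qx^a\lambda^b$.

Summing over each $\lambda_i$ gives

$$\alpha(x,\rho)=\omega(\rho)\,2^{n/2+m-2mn}\,x^a\prod_i\begin{cases}\cos(\pi k_i/8),&b_i=0,\\ \sin(\pi k_i/8),&b_i=1,\end{cases}\tag{A2}$$

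where $\omega(\rho)$ is a power of $\mathrm i$ that is easy to compute.

Squaring shows that $p$ is generated by the following steps.

1. Draw $x$, the admissible link values and the column nodes outside $Q$ uniformly and independently.
2. Set each $b_i=1$ independently with probability $\sin^2(\pi k_i/8)$.
3. Draw the row nodes uniformly, subject to ring $i$ having parity $b_i$.

The uniform choices contribute $2^{-n}\,2^{-(2mn-m-n)}\,2^{-(mn-n)}\,2^{-(mn-m)}=2^{n+2m-4mn}$, in agreement with Eq. (A2).

Negating a whole row of $\zeta$ changes neither the link values nor $\sin^2(\pi k_i/8)$. We may therefore drop the condition $\zeta_{i0}=1$ and draw $\zeta$ uniformly among all sign arrays. Then $J$ is uniform and independent of $\xi$ and $x$.

*Proof of Lemma 1(a).* Since $n$ is odd, every $k_i$ is odd. Define $\chi(k)=0$ for $k\equiv\pm1$ and $\chi(k)=1$ for $k\equiv\pm3\pmod 8$. Step 2 then reads $b_i=\chi(k_i)\oplus e_i$, with independent noise bits $e_i$ of rate $\eta$. Note also that $\chi(k+4)=\chi(k)\oplus1$.

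Write $J_{ij}=(-1)^{A_{ij}}$ and $x_j=(-1)^{u_j}$, and let $|A_i|$ be the weight of row $i$. Then

$$k_i=n-2|A_i|-2|u|+4\sum_jA_{ij}u_j .$$

With $w=|u|\bmod4$, it follows that

$$b_i=(Au+e)_i\oplus\chi\big(n-2|A_i|-2w\big).\tag{A3}$$

Given $(A,y,w)$, draw $\xi$ uniformly with $\xi_{0j}=1$ and set $\zeta_{ij}=(-1)^{A_{ij}}\xi_{ij}$. Read off the link values from the constraints in Eq. (A1). Compute $b$ from Eq. (A3), with $y$ in place of $Au+e$. Draw the nodes as in steps 1 and 3. When $w$ is correct, this reproduces $p$. ∎

*Proof of Lemma 1(b).* This is a Bhattacharyya bound of the kind used for random codes [22]. The rows of $J$ are independent, so

$$B=2^{-n}\sum_{x,x'}\Gamma(x,x')^m .$$

Here $\Gamma$ is the average, over one uniform row of $J$, of the overlap $\sum_b\sqrt{P(b|k)P(b|k')}$. The integers $k$ and $k'$ are the row sums for $x$ and $x'$. The overlap equals $1$ if $\chi(k)=\chi(k')$, and $2\sqrt{\eta(1-\eta)}=1/\sqrt2$ otherwise. In particular, $\Gamma=1$ for $x'=\pm x$.

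Now let $x$ and $x'$ differ in $r$ places, with $0<r<n$. Using $(-1)^{\chi(k)}=\sqrt2\cos(\pi k/4)$, we find

$$\mathbb E(-1)^{\chi(k)+\chi(k')}=\mathbb E\cos\frac{\pi(k-k')}4+\mathbb E\cos\frac{\pi(k+k')}4=\cos^r\frac\pi2+\cos^{n-r}\frac\pi2=0 .$$

Thus $\Gamma=(1+1/\sqrt2)/2$ for all such pairs, and $B=2+(2^n-2)\Gamma^{5n}$. Since $2\Gamma^5<0.91$, Eq. (5) follows. ∎

## Appendix B: Finding heavy Fourier components

We use the Goldreich–Levin theorem in the following form [15]. Given $\theta\in(0,1]$ and query access to $G:\{0,1\}^n\to\{\pm1\}$, a randomized algorithm runs in time $\mathrm{poly}(n/\theta)$. With probability at least $1/2$, it returns a list of at most $4/\theta^2$ strings that contains every $x$ with $|\mathbb E_qG(q)x^q|\ge\theta$.

*Proof of Lemma 2.* With probability $1/2$, output $x=(1,\ldots,1)$. Otherwise choose $h=\operatorname{Re}g$ or $h=\operatorname{Im}g$ at random, and choose $q'$ uniformly. Define $G(q)=1$ if $h(q)\ge h(q')$, and $G(q)=-1$ otherwise. Run Goldreich–Levin with $\theta=\tau/16$ and output a random element of the list.

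For the analysis, fix $x\ne(1,\ldots,1)$ with $|\hat g(x)|^2\ge\tau\|g\|^2$, and normalize $\mathbb E|g|^2=1$. For at least one choice of $h$ we have $|\mathbb E\,h(q)x^q|\ge\sqrt{\tau/2}$, and also $\mathbb Eh^2\le1$.

Define $I(t)=\mathbb E\big[\mathbf 1[h(q)\ge t]\,x^q\big]$. Since $\mathbb Ex^q=0$,

$$\mathbb E\,h(q)x^q=\int_{-\infty}^\infty I(t)\,dt .$$

Moreover, $|I(t)|\le\Pr[h\ge t]$ for $t>0$ and $|I(t)|\le\Pr[h<t]$ for $t<0$. By Chebyshev's inequality, the region $|t|>T$ contributes at most $1/T$. With $\gamma=\max_t|I(t)|$, we obtain

$$\sqrt{\tau/2}\le2T\gamma+1/T\qquad\text{for all }T>0.$$

Optimizing over $T$ gives $\gamma\ge\tau/16$.

Let $t_*$ attain the maximum. The set $S=\{h\ge t_*\}$ has measure at least $\gamma$. Order $S$ by increasing $h$. With probability at least $\gamma/2$, the point $q'$ is among its first $\lfloor2^n\gamma/2\rfloor+1$ elements. In that case $\{h\ge h(q')\}$ differs from $S$ on a set of measure at most $\gamma/2$. Hence

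$$|\mathbb E\,G(q)x^q|=2|I(h(q'))|\ge\gamma\ge\theta .$$

The probability of outputting $x$ is therefore at least

$$\frac12\cdot\frac12\cdot\frac\tau{32}\cdot\frac12\cdot\frac{\tau^2}{1024}=2^{-18}\tau^3 .\qquad∎$$

## Appendix C: Removing the encoding

*Proof of Lemma 4.* Write $W_v(o|b)=\langle o|\bar b\rangle$ on block $v$, and let $W=\bigotimes_vW_v$. The encoded ground state is $W\Psi$. Let $\psi$ be a trial state of cost $s$ on the encoded system. We turn it into a random trial state on the original system by importance sampling.

Put $S_v(o)=|W_v(o|0)|+|W_v(o|1)|$. For each $v$ and $b$, independently draw a block configuration $o_{v,b}$ from the probability distribution

$$P_{v,b}(o)=\frac{|W_v(o|b)|\,S_v(o)}{1+\beta_v}.$$

Give it the weight $\Lambda_{v,b}=W_v(o_{v,b}|b)^*/P_{v,b}(o_{v,b})$, and define

$$\varphi(z)=\psi(o_{1,z_1},\ldots,o_{N,z_N})\prod_v\Lambda_{v,z_v}.$$

Then $\mathbb E\varphi=W^\dagger\psi$. Omitting terms of probability zero, we also have

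$$\mathbb E\|\varphi\|^2=\sum_o|\psi(o)|^2\prod_v\sum_b\frac{|W_v(o_v|b)|^2}{P_{v,b}(o_v)}\le\|\psi\|^2\prod_v(1+\beta_v).\tag{C1}$$

To control the precision of the weights, set $\Lambda_{v,b}=0$ whenever $S_v(o_{v,b})<2^{-M}$, with $M=\lceil3R+n+\log_2N\rceil$. Equation (C1) remains valid. The mean becomes $W'^\dagger\psi$, where $W'$ is $W$ with the corresponding rows of each $W_v$ set to zero. Each factor changes in norm by at most $2^{3R-M}$ and remains a contraction. Hence $\|W-W'\|\le2^{-n}$.

Every nonzero weight now has modulus between $1/2$ and $2^{M+1}$. Each realization of $\varphi$ can thus be evaluated to pointwise relative error $2^{-n}$ at cost $s'=(sn)^C$, by hard-wiring the configurations and the rounded weights. By the definition of $F$,

$$|\langle\varphi|\Psi\rangle|\le\big[\sqrt{F(s')}+2^{1-n}\big]\|\varphi\| .$$

Taking expectations gives

$$|\langle\psi|W\Psi\rangle|\le\big[\sqrt{F(s')}+2^{1-n}\big]\big(\mathbb E\|\varphi\|^2\big)^{1/2}+2^{-n}\|\psi\| .$$

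Together with Eq. (C1), this proves Eq. (11). ∎
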